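\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\rk}{rk}

\title[Range of the interlace polynomial]{The Range of the Interlace Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $x>0$ we determine the closure of the set of normalized values
$2^{-|G|}q(G;x)$ of the interlace polynomial. At $x=1$ it consists of the
interval $[0,\beta]$, where
$\beta=\frac12\cdot\frac23\cdot\frac45\cdot\frac89\cdots=0.2097\ldots$,
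together with a set of rational numbers given by reflection groups over $\FF$.
Thus the gaps noticed by Arratia, Bollob\'as and Sorkin, recently described
above $1/3$ by Li and Yan, occur in every interval above $\beta$ and nowhere
below it. The graphs with values above $\beta+\varepsilon$ are ordered analogues
of solid graphs with bounded templates, and their polynomials have bounded
degree. The proof starts from an expansion of $q(G)$ in Tutte polynomials of
binary matroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The main theorem of Arratia, Bollob\'as and Sorkin \cite{ABS} is that the pivot
reduction $q(G)=q(G-a)+q(G^{ab}-b)$, with the value $x^n$ on the edgeless graph
of order $n$, defines a map $q$ from graphs to polynomials. Our subject is the
range of this map. Since $q(G;2)=2^{|G|}$, we normalize, and write
\[
p_G(x)=2^{-|G|}q(G;x).
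\]
When $G$ is an interlace graph of a 2-in, 2-out digraph, $p_G(1)$ is the
probability that a random circuit partition is an Euler circuit.

\subsection{Looking backward}
The reduction has been extended to much more general objects \cite{BH}, but
less is known about what it produces. In \cite{ABS} the authors asked which
polynomials occur. They showed that the two largest values of $p_G(1)$ are $1/2$
and $3/8$, attained only by \emph{solid} graphs (obtained from a small template
by replacing vertices with cliques), and conjectured that infinitely many
further gaps follow. Li and Yan \cite{LY} have just proved this: the values
above $1/3$ are the numbers $(1+2^{-r})/3$ with $r$ odd, and the graphs
attaining them have $\deg q(G)\le2$. They also find the largest value below
$1/3$ for each order. This leaves open how far down the gaps continue, and what
happens at other points~$x$.

\subsection{The present results}
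Put
\[
\Phi_m(x)=\prod_{i=0}^{m-1}\frac{x-1+2^i}{1+2^i},\qquad
\Phi(x)=\lim_{m\to\infty}\Phi_m(x),\qquad \beta=\Phi(1).
\]
Let $J_x=[0,\Phi(x)]$ if $0<x<2$, and $J_x=[\Phi(x),\infty)$ if $x>2$.

Give $W_m=\FF^m\times\FF^m$ the quadratic form
$Q(\alpha,\gamma)=\alpha\cdot\gamma$, with polar form
$\langle\cdot,\cdot\rangle$, and let $L_0=0\times\FF^m$ and $L_1=\FF^m\times0$.
A \emph{reflection} is a map $s_w\colon z\mapsto z+\langle z,w\rangle w$ with
$Q(w)=1$, and a \emph{reflection group} is a group generated by one or more
reflections. Let $\RR$ be the set of all polynomials
\[
\mathbb E\,(x-1)^{\dim(g_j\cdots g_1L_0\cap L_1)},
\]
where $m,j\ge1$ and $g_1,\dots,g_j$ are independent, each uniformly distributed
on some reflection group of $W_m$. This is a countable set of polynomials with
rational coefficients.

\begin{theorem}[Range]\label{range}
Let $x>0$, $x\ne2$. The closure of the set of values $p_G(x)$, over all graphs
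$G$ with at least one vertex, is
\[
J_x\cup\{P(x):P\in\RR\}.
\]
\end{theorem}

In particular the values $p_G(1)$ are dense in $[0,\beta]$, while every limit
point above $\beta$ is rational. So every interval above $\beta$ contains a gap
which no graph of any order fills. The graphs with values outside $J_x$ have a
simple form.

\begin{definition}\label{dim}
The \emph{dimension} of a graph with adjacency matrix $A$ is the least $m$ for
which there are a linear order of the vertices and vectors
$\alpha_v,\gamma_v\in\FF^m$ such that $(A+I)(u,v)=\alpha_u\cdot\gamma_v$
whenever $u\le v$.
\end{definition}

Such a graph is divided into fewer than $4^m$ cliques, and the adjacency of two
vertices depends only on their cliques and on which comes first. It is thus an
ordered version of a solid graph, and a letter graph in the sense of
Petkov\v sek~\cite{Pet}.

\begin{theorem}[Structure]\label{structure}
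For all $x>0$, $x\neq2$, and $\varepsilon>0$ there is an $m$ with the following
property. If $p_G(x)$ is at distance at least $\varepsilon$ from $J_x$, then $G$
has dimension at most $m$, and $\deg q(G)\le m$.
\end{theorem}

For example, as $\deg q(G)\to\infty$ we have
\[
q(G;1)\le(\beta+o(1))\,2^{|G|}\qquad\text{and}\qquad
q(G;3)\ge(3-o(1))\,2^{|G|},
\]
and both constants are best possible. In fact $\Phi$ is a factor of every limit.

\begin{theorem}[Limits]\label{limits}
Suppose that $\deg q(G_i)\to\infty$ and that $p_{G_i}$ converges pointwise on
$(0,2)$. Then the limit is $\Phi(x)\sum_{j\ge0}\phi_j(x-1)^j$ for some
$\phi_j\ge0$ with $\sum_j\phi_j\le1$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:peaks} writes $q(G)$ as a sum over the ``peaks'' of the nullity
function, and Section~\ref{sec:matroids} compares the term of a peak of height
$k$ with $\Phi_k$. The main work is to show that a graph with many low peaks has
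bounded dimension. Section~\ref{sec:moving} describes moves between peaks,
Section~\ref{sec:patterns} uses them to exclude certain submatrices, and
Section~\ref{sec:matrices} finds the structure this forces.
Section~\ref{sec:reflections} treats graphs of bounded dimension. The theorems
are proved in Section~\ref{sec:values}, with a consequence for Euler circuits,
and Section~\ref{sec:open} lists some questions.

\section{Peaks}\label{sec:peaks}

Let $G$ be a simple graph with vertex set $V$, order $n\ge1$ and adjacency
matrix $A$. All matrices are over $\FF$. For $S\subseteq V$ let $\nu(S)$ be the
nullity of the principal submatrix $A[S]$. We use the expansion \cite{AH,ABS2}
\begin{equation}\label{nullity}
q(G;x)=\sum_{S\subseteq V}(x-1)^{\nu(S)} .
\end{equation}

The following coordinates are a form of Bouchet's isotropic systems \cite{Bou}.
Let $D_S$ be the diagonal matrix with ones at the vertices of $S$, and put
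\[
\Lambda_S=\{(\xi+D_St,\;t):\ \xi\in\FF^V,\ t=(A+I)\xi\}.
\]
This space has dimension $n$, and for every $F\subseteq V$,
\begin{equation}\label{flip}
\Lambda_{S\sd F}=\{(y+D_Ft,\;t):(y,t)\in\Lambda_S\}.
\end{equation}
If $(y,t)$ comes from $\xi$, then $(y_v,y_v+t_v)$ is $((A\xi)_v,\xi_v)$ for
$v\in S$, and $(\xi_v,(A\xi)_v)$ otherwise. Since $\xi\cdot A\xi=0$, all
$(y,t),(y',t')\in\Lambda_S$ satisfy
\begin{equation}\label{isotropic}
y\cdot(y+t)=0\qquad\text{and hence}\qquad y\cdot t'=y'\cdot t .
\end{equation}
We also see that $Z_S=\{t:(0,t)\in\Lambda_S\}$ has dimension $\nu(S)$. By
\eqref{isotropic} and a count of dimensions, the first coordinates $y$ of the
members of $\Lambda_S$ form the space $Z_S^\perp$.

Let $\MM_S$ be the binary matroid on $V$ in which $v$ is represented by the
functional $t\mapsto t_v$ on $Z_S$. Its rank is $\nu(S)$. We write $e_v$ for a
unit vector, and $S\sd v$ for $S\sd\{v\}$.

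\begin{lemma}\label{one}
A vertex $v$ is a loop of exactly one of $\MM_S$ and $\MM_{S\sd v}$. If it is
not a loop of $\MM_S$, then $Z_{S\sd v}=\{t\in Z_S:t_v=0\}$.
\end{lemma}

\begin{proof}
By \eqref{flip}, $t\in Z_{S\sd v}$ if and only if $(t_ve_v,t)\in\Lambda_S$. If
$v$ is not a loop of $\MM_S$, then $e_v\notin Z_S^\perp$, which gives the
formula and shows that $v$ is a loop of $\MM_{S\sd v}$. If $v$ is a loop of
$\MM_S$, some $(e_v,t)$ lies in $\Lambda_S$. Then $t_v=1$ by \eqref{isotropic},
so $t\in Z_{S\sd v}$ and $v$ is not a loop of $\MM_{S\sd v}$.
\end{proof}

Call $S$ a \emph{peak}, of \emph{height} $\nu(S)$, if $\MM_S$ has no loops. By
the lemma, the peaks are the local maxima of $\nu$. Let $T$ denote the Tutte
polynomial. The next theorem extends to all graphs an identity of Cooper and
Okur for Eulerian digraphs \cite[Proposition~3.6]{CO}, where the peaks are the
partitions into cycles.

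\begin{theorem}\label{expansion}
For every graph $G$,
\[
q(G;x)=\sum_{S\text{ a peak}}T(\MM_S;x,0).
\]
\end{theorem}

\begin{proof}
Order $V$. In a loopless matroid $\MM$ of rank $r$, a set
$U=\{v_1<\dots<v_j\}$ contains no broken circuit if and only if each $v_i$ is
the least element of the closure of $\{v_i,\dots,v_j\}$. These \emph{nbc sets}
are independent, and the theorem of Whitney and Rota says that
$T(\MM;x,0)=\sum_U(x-1)^{r-|U|}$, summed over them; see \cite{Bjo}.

Starting from any $S_0\subseteq V$, repeatedly take the symmetric difference
with the least loop of the current matroid. By Lemma~\ref{one}, each step
removes that loop and creates no new one. So we use vertices $v_1<\dots<v_j$ and
stop at a peak $S$, with $\nu(S_0)=\nu(S)-j$. Applying the lemma backwards from
$S$, the loops just before step $i$ are the closure of $\{v_i,\dots,v_j\}$ in
$\MM_S$. Hence $U=\{v_1,\dots,v_j\}$ is an nbc set of $\MM_S$. Conversely, if
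$U$ is an nbc set at a peak $S$, the same description of the loops shows that
the procedure leads from $S\sd U$ to $S$. Thus $S_0\mapsto(S,U)$ is a bijection,
and the result follows from \eqref{nullity}.
\end{proof}

\section{Comparison with projective geometries}\label{sec:matroids}

For the binary projective geometry of rank $r$, the polynomial $T(x,0)$ is a
multiple of $\Phi_r(x)$. This is the extreme case.

\begin{lemma}\label{matroid}
Let $\MM$ be a binary matroid of rank $r$.
\begin{itemize}
\item[(i)] $T(\MM;x,0)=\sum_{j=0}^rc_j(x-1)^j\Phi_{r-j}(x)$ with all $c_j\ge0$.
\item[(ii)] $T(\MM;x,0)\le T(\MM;2,0)\,\Phi_r(x)$ for $0<x\le2$, and the reverse
inequality holds for $x\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent $\MM$ in $\FF^r$, put $z=x-1$, and write
\[
f(z)=T(\MM;1+z,0)=\sum_U(-1)^{|U|-\rk U}z^{r-\rk U},
\]
the sum being over all subsets of the ground set. For a nonzero $e\in\FF^r$,
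let $\MM+e$ have a new element represented by $e$, and let $f_e$ be the
corresponding polynomial of $(\MM+e)/e$. By deletion and contraction, the
polynomial of $\MM+e$ is $f+f_e$. In its subset expansion, the terms of $U$ and
$U\cup\{e\}$ cancel if $U$ spans $e$. For the other $2^r-2^{\rk U}$ choices of
$e$, they add up to $1+1/z$ times the term of $U$. Summing over $e$ and
subtracting $(2^r-1)f$ gives
\begin{equation}\label{average}
\sum_{e\ne0}f_e(z)=\frac{(z+2^r)f(z)-2^r(1+z)f(z/2)}{z}.
\end{equation}

Let $P_s(z)=\prod_{i<s}(z+2^i)$. The polynomials $z^jP_{r-j}(z)$,
$0\le j\le r$, are a basis for those of degree at most $r$. The operator on the
right of \eqref{average} takes $z^jP_{r-j}$ to $(2^r-2^{r-j})z^{j-1}P_{r-j}$.
Each $f_e$ belongs to a binary matroid of rank $r-1$, so by induction the
coordinates of $f$ with $j\ge1$ are nonnegative. So is the one with $j=0$, since
$f(0)\ge0$. This proves~(i).

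For $z\ge0$, part (ii) follows from (i): we have $\sum_jc_j=T(\MM;2,0)$, and
$z\le(z+2^i)/(1+2^i)$ exactly when $z\le1$. For $-1<z<0$ the left side of
\eqref{average} is nonnegative, so
$(z+2^r)f(z)\le2^r(1+z)f(z/2)$. Equality holds here for $P_r$, and therefore
\[
\frac{f(z)}{P_r(z)}\le\frac{f(z/2)}{P_r(z/2)}\le\dots\le\frac{f(0)}{P_r(0)}
\le\frac{f(1)}{P_r(1)},
\]
the last step being the case $z=0$.
\end{proof}

Let $\PP_k$ be the set of peaks of height $k$, and put
$\pi_k=2^{-n}\sum_{S\in\PP_k}T(\MM_S;2,0)$. An nbc set consists of least
elements of parallel classes, and there are fewer than $2^k$ such classes. So
Theorem~\ref{expansion} and Lemma~\ref{matroid} give
\begin{gather}
\sum_k\pi_k=1,\qquad \pi_k\le2^{2^k}\,2^{-n}|\PP_k|,\label{weights}\\
\operatorname{dist}(p_G(x),J_x)\le\sum_k\pi_k\,|\Phi_k(x)-\Phi(x)|.
\label{distance}
\end{gather}
A value well outside $J_x$ therefore requires a positive proportion of all sets
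to be peaks of bounded height. The next three sections are devoted to the
following theorem.

\begin{theorem}\label{low}
For all $k\ge1$ and $c>0$ there is an $m$ such that every graph with
$|\PP_k|\ge c2^n$ has dimension at most $m$.
\end{theorem}

\section{Moving between peaks}\label{sec:moving}

Fix $k\ge1$. A \emph{frame} at $S$ is a pair $(M,\tau)$, where $M$ is a
symmetric $V\times V$ matrix and $\tau$ is a $V\times k$ matrix of rank $k$,
such that
\[
\Lambda_S=\{(y,\;My+\tau\zeta):\ \tau\tr y=0,\ \zeta\in\FF^k\}.
\]
The columns of $\tau$ are then a basis of $Z_S$, and its rows $\tau_v$ represent
$\MM_S$. Every $S\in\PP_k$ has a frame: by \eqref{isotropic},
$(y,y')\mapsto y\cdot t'$ is a well-defined symmetric form on $Z_S^\perp$, and
any symmetric extension of it serves as $M$.

For $S\in\PP_k$, write $a\approx b$ if $a=b$ or $S\sd\{a,b\}\in\PP_k$.

\begin{lemma}\label{cells}
In any frame at $S\in\PP_k$, we have $a\approx b$ if and only if
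$\tau_a=\tau_b$ and $M(a,v)+M(b,v)$ is constant on the parallel class
$Y=\{v:\tau_v=\tau_a\}$.
\end{lemma}

\begin{proof}
Let $a\ne b$. The loops of $\MM_{S\sd a}$ form the set $Y$, so
$\nu(S\sd\{a,b\})=k$ if and only if $b\in Y$. In that case put $y=e_a+e_b$, and
choose $\zeta$ so that $t=My+\tau\zeta$ has $t_a=1$. By \eqref{isotropic} also
$t_b=1$, so $Z_{S\sd\{a,b\}}$ is spanned by $Z_{S\sd a}$ and $t$. We have a peak
if and only if $t$ is $1$ throughout $Y$, that is, $My$ is constant on $Y$.
\end{proof}

Thus $\approx$ is an equivalence relation. Call its classes \emph{cells}, and
let $\kappa(S)$ be their number.

\begin{lemma}\label{count}
$\sum_{S\in\PP_k}\kappa(S)\le2^n$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ let $X(U)=\{a:U\sd a\in\PP_k\}$. The cell of $a$ at $S$ is
$X(S\sd a)$. So the sum equals $\sum_{S\in\PP_k}\sum_a1/|X(S\sd a)|$, which is
the number of $U$ with $X(U)\ne\emptyset$.
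\end{proof}

\begin{lemma}\label{move}
Let $X$ be a cell at $S\in\PP_k$, lying in the parallel class $Y$.
\begin{itemize}
\item[(i)] Any frame at $S$ can be changed to one with $M[X,Y]=0$ by adding to
$M$ a symmetric matrix of rank at most $2$.
\item[(ii)] Suppose that $M[X,Y]=0$ and that $F\subseteq X$ has even size. Then
\[
(M+MD_FM,\ \tau+MD_F\tau)
\]
is a frame at $S\sd F$. Moreover $S\sd F\in\PP_k$, and $Y$ is still a parallel
class, with the same cells.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $a\in X$, let $\alpha=Me_a$, and take $w\in Z_S$ equal to $1$ on $Y$.
Add $\alpha w\tr+w\alpha\tr+M(a,a)ww\tr$ to $M$. For $y\in Z_S^\perp$ this
changes $My$ by a multiple of $w$, so we still have a frame. By
Lemma~\ref{cells} the new matrix vanishes on $X\times Y$.

(ii) Put $K=I+MD_F$, so that the proposed frame is $(KM,K\tau)$. Since
$D_FMD_F=0$, we have $K^2=I$. Let $\tau\tr y=0$, $t=My+\tau\zeta$ and
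$y'=y+D_Ft$. Then $Kt=My'+\tau\zeta$, so $t=KMy'+K\tau\zeta$. Also
$K\tr y'=y+D_F\tau\zeta$, whence
$(K\tau)\tr y'=\tau\tr D_F\tau\zeta=0$, because $F$ indexes an even number of
equal rows of $\tau$. By \eqref{flip} and a count of dimensions,
$(KM,K\tau)$ is a frame at $S\sd F$.

The rows of $M$ and $\tau$ indexed by $Y$ are unchanged. Any other row $\tau_v$
becomes $\tau_v$ or $\tau_v+\tau_a$, where $a\in X$, and so remains different
from $0$ and $\tau_a$. With Lemma~\ref{cells} this gives the last assertion.
\end{proof}

\section{Patterns}\label{sec:patterns}

We identify a square matrix $E$ with the digraph having an arc $a\to b$ when
$E_{ab}=1$. A loop counts as a directed cycle, so a matrix is \emph{acyclic}
exactly when it is strictly triangular in some order.

Let $M$ be symmetric. A sequence of $r$-tuples $(v_1^s,\dots,v_r^s)$ of
vertices, $1\le s\le N$, is \emph{homogeneous}, of length $N\ge2$, if
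$M(v_a^s,v_b^{s'})$ depends only on $a$, $b$ and the sign of $s-s'$. Vertices
may repeat. By symmetry we can then write
\begin{equation}\label{homogeneous}
M(v_a^s,v_b^{s'})=
\begin{cases}
R_{ab}&\text{if }s'<s,\\
R_{ab}+E_{ab}&\text{if }s'=s,\\
R_{ab}+B_{ab}&\text{if }s'>s,
\end{cases}
\qquad B=R+R\tr=E+E\tr .
\end{equation}
We call $E$ the \emph{pattern} of the sequence. It is \emph{$h$-bad} if $E$ has
a directed cycle, or the graph $B$ has an induced path on $h$ vertices.

A peak $S\in\PP_k$ \emph{carries} $(E,\sigma)$ with length $N$ if, in some frame
at $S$, there is a homogeneous sequence of length $N$ with pattern $E$ such that
the row of $\tau$ at $v_a^s$ is $\sigma_a$ for all $a$ and $s$. Call
$(E,\sigma)$ \emph{common} if there is an $\varepsilon>0$ such that, for every
$N$, some graph has at least $\varepsilon2^n$ peaks in $\PP_k$ carrying it with
length $N$.

\begin{lemma}\label{rules}
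Let $(E,\sigma)$ be common.
\begin{itemize}
\item[(i)] $\sigma_a\ne0$ and $E_{aa}=0$ for all $a$.
\item[(ii)] The pair stays common if indices are deleted or reordered, or if $E$
is replaced by the strictly upper triangular part of $B$.
\item[(iii)] For every $a$ the pair $(E',\sigma')$ is common, where
\[
E'_{bc}=E_{bc}+E_{ba}E_{ac},\qquad\sigma'_b=\sigma_b+E_{ab}\sigma_a .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $\varepsilon$ as in the definition, $N$ large, and a corresponding graph.
By Lemma~\ref{count}, at least $\varepsilon2^{n-1}$ peaks carry $(E,\sigma)$
with length $N$ and have at most $K=2/\varepsilon$ cells. Let $S$ be one of
them. Given $a$, pass to a subsequence in which all the $v_a^s$ lie in one
cell~$X$.

(i) Since $S$ is a peak, $\sigma_a\ne0$. The sum $M(v_a^2,v)+M(v_a^3,v)$ is $0$
at $v=v_a^1$ and $E_{aa}$ at $v=v_a^2$, so $E_{aa}=0$ by Lemma~\ref{cells}.

(ii) The first assertion is clear. For the second, replace each $v_b^s$ by
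$v_b^{rs+b}$.

(iii) Fix a length $N'$, and take $N$ large in terms of $N'$, $r$, $k$ and
$\varepsilon$. We first find one peak carrying $(E',\sigma')$. Apply
Lemma~\ref{move}(i). The added matrix has at most four different rows, so after
passing to a subsequence we still have a homogeneous sequence with pattern $E$.
Make its length even, and let $F_0\subseteq X$ have indicator vector
$\sum_le_{v_a^l}$. For odd $s$ and $s'$, consider
\[
(MD_{F_0}M)(v_b^s,v_c^{s'})=\sum_lM(v_b^s,v_a^l)\,M(v_a^l,v_c^{s'}).
\]
For odd $l\notin\{s,s'\}$ the terms $l$ and $l+1$ cancel. By
\eqref{homogeneous}, what remains is $R_{ba}E_{ac}+E_{ab}R_{ac}$ if $s'<s$, and
the same plus $E_{ba}E_{ac}$ if $s'=s$. Likewise the row of $MD_{F_0}\tau$ at
$v_b^s$ is $E_{ab}\sigma_a$. So in the frame at $S\sd F_0$ given by
Lemma~\ref{move}(ii), the odd-numbered tuples exhibit $(E',\sigma')$.

Next put $e=2r^2+rk+1$. We claim that $S\sd F$ carries $(E',\sigma')$ with
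length $N'$ for at least a proportion $2^{-e}$ of the even sets $F\subseteq X$.
Choose even sets $F_1,\dots,F_e\subseteq X$ independently and uniformly. By
Ramsey's theorem, some $N'$ of the odd-numbered tuples are homogeneous for every
$MD_{F_i}M$, with the rows of $MD_{F_i}\tau$ independent of $s$. On this
subsequence each of the $e$ pairs of matrices is described by $e-1$ bits, so
some nonempty sum of them vanishes there. The pairs depend linearly on $F_i$.
Hence one of the $2^e-1$ sets obtained by adding a nonempty subfamily of
$F_1,\dots,F_e$ to $F_0$, modulo $2$, has the required property. Each of these
sets is uniformly distributed, and the claim follows.

Finally, consider all pairs $(S,X)$ where $X$ is a cell at $S\in\PP_k$ whose
parallel class has at most $K$ cells. By Lemma~\ref{move} these pairs are
partitioned into blocks $\{(S\sd F,X):F\subseteq X\text{ even}\}$. At least
$\varepsilon2^{n-1}$ pairs lie in blocks for which the claim holds, and a peak
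occurs in at most $2^kK$ pairs. So at least $\varepsilon2^{n-1-e-k}/K$ peaks
carry $(E',\sigma')$ with length $N'$. The coefficient of $2^n$ does not depend
on $N'$.
\end{proof}

\begin{proposition}\label{goodpeak}
For all $k\ge1$ and $c>0$ there are $N_1,N_2,\dots$ with the following property.
If $|\PP_k|\ge c2^n$, then some $S\in\PP_k$ has a frame $(M,\tau)$ such that,
for every $r$, no homogeneous sequence of $N_r$ $r$-tuples has a $2^k$-bad
pattern.
\end{proposition}

\begin{proof}
We first show that no common pair has a $2^k$-bad pattern. Suppose that some
common pair has a directed cycle, and choose the pair and the cycle to make it
shortest. It has no chords, and it is not a loop by Lemma~\ref{rules}(i). If
$b\to a\to c$ are consecutive arcs, possibly with $b=c$, then part (iii) adds
the arc $b\to c$ and changes nothing else among the vertices of the cycle other
than $a$. This gives a shorter cycle, a contradiction.

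Suppose that $B$ has an induced path on $2^k$ vertices. Two of the $2^k+1$
partial sums of $\sigma$ along it agree, so some subpath $1,\dots,j$ has
$\sigma_1+\dots+\sigma_j=0$. By (ii) we may assume that $E$ is the directed path
$1\to\dots\to j$. Applying (iii) at $1$ and deleting that index shortens the
path and replaces $\sigma_2$ by $\sigma_1+\sigma_2$. Repeating this, we reach a
common pair with $\sigma_j=0$, contrary to~(i).

There are countably many pairs with $2^k$-bad patterns. As none is common, we
can assign them lengths so that, in every graph, fewer than $c2^n$ peaks carry
any of them with its assigned length. Let $N_r$ be $2^{kr}$ times the largest
length assigned to a pair with $r$ indices. By the pigeonhole principle, any
frame at any remaining peak will do.
\end{proof}

\section{Matrices without bad patterns}\label{sec:matrices}

\begin{proposition}\label{triangular}
For all $h$ and $N_1,N_2,\dots$ there is a $\rho$ with the following property.
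Let $M$ be a finite symmetric matrix such that, for every $r$, no homogeneous
sequence of $N_r$ $r$-tuples has an $h$-bad pattern. Then $M$ is the sum of an
acyclic matrix and a matrix of rank at most $\rho$.
\end{proposition}

The proof borrows from the theory of letter graphs and grid classes. Step~1 is a
version of a theorem of Atminas \cite{Atm}, the cutting in Step~2 follows an
idea of Huczynska and Vatter \cite{HV}, and patterns with cycles are close to
the chain circuits of Alecu and Lozin \cite{AL}. We need the following theorem
of Gy\'arf\'as and Lehel \cite{GL}; see also \cite{Alon}. \emph{If a finite
family of nonempty sets, each a union of at most $d$ intervals of a linear
order, has no $N$ pairwise disjoint members, then all its members are met by a
set whose size is bounded in terms of $d$ and $N$.}

\begin{proof}
Suppose not, and let $M$, with index set $V$, be a nonprincipal ultraproduct of
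counterexamples for $\rho=1,2,\dots$. As usual, an object is \emph{internal} if
it is an ultraproduct of objects in the factors; ``finite'' keeps its ordinary
meaning. An internal digraph is called acyclic if its arcs are contained in an
internal linear order. By \L o\'s's theorem $M$ satisfies the hypothesis, and we
reach a contradiction if we write it as an internal acyclic matrix plus a matrix
of finite rank.

For an ultrafilter $p$ on $V$, let $M(u,p)$ be the limit of $M(u,v)$ as $v$ runs
along $p$. The set $\{v:M(u,v)=M(u,p)\}$ is internal and belongs to $p$.

\medskip\noindent\emph{Step 1: lines.}
For any ultrafilters $p,p'$ there are internal sets $X\in p$ and $X'\in p'$ such
that $M[X,X']$ contains no $2\times2$ permutation matrix. For otherwise we could
choose such submatrices successively, with rows $v_1^s,v_2^s$ and columns
$v_3^s,v_4^s$, so that every previously chosen $u$ has
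\[
M(u,v_1^s)=M(u,v_2^s)=M(u,p),\qquad M(u,v_3^s)=M(u,v_4^s)=M(u,p').
\]
Ramsey's theorem gives an infinite homogeneous subsequence. It has
$R_{1a}=R_{2a}$ and $R_{3a}=R_{4a}$, so $E_{1a}\ne E_{2a}$ for $a=3,4$, and
$E_{3a}\ne E_{4a}$ for $a=1,2$. Every vertex of $E$ then has an incoming arc, so
$E$ has a cycle, which is impossible.

The space of pairs of ultrafilters is compact, so finitely many of the sets
$X\times X'$ cover $V\times V$. Hence $V$ has a finite internal partition into
\emph{parts} $V_i$ such that no $M[V_i,V_j]$ contains a $2\times2$ permutation
matrix. We may assume that the diagonal of $M$ is constant on each part, and
then $M[V_i,V_i]$ is constant.

For $i<j$ the rows of $M[V_i,V_j]$ are nested. So $V_i\cup V_j$ has an internal
ordered partition into nonempty \emph{runs}, lying alternately in the two parts,
such that for $u\in V_i$ and $v\in V_j$ we have $M(u,v)=1$ exactly when the run
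of $u$ precedes that of $v$. Call this ordered set of runs the \emph{line}
$\ell_{ij}=\ell_{ji}$. An \emph{interval} consists of the runs of a line from
one given run to another, and a vertex lies in it if it lies in one of these
runs. Runs of different lines are regarded as different, so disjoint intervals
on different lines may have common vertices.

\medskip\noindent\emph{Step 2: acyclic orientations.}
A \emph{$d$-system} is a set of at most $d$ disjoint intervals. Orienting each
of them gives a digraph on $V$: put $u\to v$ if $u$ and $v$ are in different
parts and $u$ precedes $v$ in one of the intervals. We claim that there is a
finite set $C_d$ of runs such that every $d$-system avoiding $C_d$ has an
acyclic orientation.

If arcs $u\to v$ and $u'\to v'$ come from the same interval, with $u$ and $u'$
in the same part, then $u\to v'$ or $u'\to v$ is an arc. So a shortest cycle
uses each interval at most twice, and an orientation which is not acyclic has a
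cycle of length at most $2d$.

Place the lines end to end, and apply the Gy\'arf\'as--Lehel theorem in the
factors. If the claim fails, there are arbitrarily many pairwise disjoint
$d$-systems without acyclic orientations. By Ramsey's theorem we may assume that
they have the same size and that, for each $c$, their $c$th intervals
$I_c^1,I_c^2,\dots$ lie in monotone order on one line. Orient $I_c^s$ in the
direction of increasing $s$, and take a cycle $v_1^s,\dots,v_r^s$ of length at
most $2d$ in the $s$th system. Using Ramsey's theorem again, assume that $r$,
the parts of the vertices and the indices of the intervals giving the arcs do
not depend on $s$, and that the sequence is homogeneous. If $v_a^s\to v_b^s$ is
an arc of the cycle and $s'<s$, then $v_b^{s'}$ and $v_b^s$ lie on opposite
sides of $v_a^s$ on their line. Hence $E_{ab}=1$, and $E$ has a cycle. This
contradiction proves the claim.

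\medskip\noindent\emph{Step 3: cuts.}
A \emph{cut} of a line is a division of its runs into a nonempty lower set with
no last run and a nonempty upper set with no first run. A \emph{neighborhood} of
the cut is an interval with an end on each side; the cut divides it into two
\emph{halves}. Different cuts of a line have disjoint neighborhoods. Every
nonempty internal set of runs has a first and a last member, and this has two
consequences.
\begin{itemize}
\item[(a)] An ultrafilter containing $V_i\cup V_j$ either contains a run of
$\ell_{ij}$ or \emph{converges} to a cut, that is, contains the vertex sets of
all its neighborhoods. Hence, if each cut of a line is given a neighborhood,
finitely many of these cover all but finitely many runs.
\item[(b)] An internal set of vertices which meets every neighborhood of a cut
meets both halves of every neighborhood. Indeed, if it missed the lower half of
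one, we could end that neighborhood just before the first run in it that the set
meets; the upper half is symmetric.
\end{itemize}

Call different cuts $g,g'$ \emph{adjacent} if every neighborhood of $g$ has a
common vertex with every neighborhood of $g'$. They then lie on different lines
sharing a part. We show that the graph of cuts has finite components.

First, every cut $g$ has finitely many neighbors. Otherwise it has two, $g'$ and
$g''$, on the same line and with no run of $C_2$ between them. Let $V_i$ be the
part shared by this line and that of $g$. Choose a neighborhood $I$ of $g$ and a
common neighborhood $I'$ of $g'$ and $g''$, both avoiding $C_2$, and orient them
acyclically, say with $g'$ before $g''$. Take $w\notin V_i$ in $I'$ between $g'$
and $g''$. By (b), some vertex $u'$ of $I'$ before $w$ lies in the second half
of $I$, and some vertex $u''$ of $I'$ after $w$ lies in the first half of $I$.
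Both are in $V_i$. If $v$ is in the run of $I$ following $u''$, then
$u'\to w\to u''\to v\to u'$ is a cycle, a contradiction.

Second, no two cuts are at distance $h$. Suppose that $g_0,\dots,g_h$ is a
shortest path. We can choose a side of each $g_a$ in turn so that all halves on
the chosen sides of $g_{a-1}$ and $g_a$ have common vertices. Indeed, by (b)
every neighborhood of $g_a$ meets every chosen half at $g_{a-1}$, and as the
halves on a given side are nested, one side of $g_a$ does so too. Now take a
finite family of ultrafilters as follows. For each $a\ge1$ take one containing
the chosen halves at both $g_{a-1}$ and $g_a$. For each $a\ge0$ and each of the
two parts of the line of $g_a$, take one containing that part and the chosen
halves at $g_a$.

For $p,p'$ in this family, let $R(p,p')$ be the limit of $M(v,p)$ as $v$ runs
along $p'$, and put $B=R+R\tr$. There is an infinite homogeneous sequence with
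this matrix $R$. To obtain it, choose tuples successively, taking the entry $v$
for $p'$ so that $M(v,p)=R(p,p')$ for all $p$ in the family, and
$M(u,v)=M(u,p')$ for all $u$ in earlier tuples. These conditions define a member
of $p'$. Then pass to a subsequence on which the entries within a tuple are
constant.

If $p$ and $p'$ contain the chosen halves at the same $g_a$, and contain
different parts, then $B(p,p')=1$, since the two limits place the vertices in
opposite orders on the line. So the graph $B$ is connected. Conversely, if
$B(p,p')=1$, then $M$ is not constant on any $X\times X'$ with $X\in p$ and
$X'\in p'$. So $p$ and $p'$ contain different parts, and by (a) they converge to
a common cut. Two cuts to which one ultrafilter converges are equal or adjacent.
It follows that a shortest path in $B$, from an ultrafilter converging to $g_0$
to one converging to $g_h$, has at least $h$ vertices. It is induced, so the
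pattern is $h$-bad, a contradiction.

Thus each component has finite degrees and finite diameter, and is finite.

\medskip\noindent\emph{Step 4: isolating a component.}
Let $O$ be a component, with $d$ cuts. We find an internal set $X$, containing
the vertices of a neighborhood of each $g\in O$, and an internal acyclic matrix
$\Delta_X$ supported on $X\times X$, such that
\begin{equation}\label{isolated}
(M+\Delta_X)[X,V]\ \text{has finitely many different rows.}
\end{equation}

Choose disjoint neighborhoods $I_g$, $g\in O$, avoiding $C_d$, and orient them
acyclically. Let $Y$ be the set of their vertices, and let $\prec$ be an
internal linear order of $Y$ containing the arcs. Since runs alternate, $\prec$
agrees with the order of the runs in each $I_g$.

Each $g\in O$ has a neighborhood $I_g'\subseteq I_g$ whose vertices, on every
line, meet only finitely many runs outside the intervals $I_{g'}$, $g'\in O$.
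To see this, apply (a) to each line, giving each $g'\in O$ the neighborhood
$I_{g'}$, and each other cut a neighborhood which has no common vertex with some
neighborhood of $g$.

Let $Y_g^-$ consist of the $y\in Y$ with $y\prec v$ for some $v$ in the first
half of $I_g$, and $Y_g^+$ of those with $y\succ v$ for some $v$ in the second
half. These sets are disjoint. They cover $Y$: if $y\notin Y_g^-$, then by (b)
the set $\{v\in Y:v\succ y\}$ misses a neighborhood of $g$, so $y\in Y_g^+$. If
$g$ and $g'$ are adjacent, then $Y_g^-\cap Y_{g'}^+$ is empty, since a member of
it would separate a neighborhood of $g$ from one of $g'$. So the partition
$Y=Y^-\cup Y^+$ is the same for all $g\in O$.

Pick a vertex in the first run of each $I_g'$, and let $a\in Y^-$ be the
greatest of these under $\prec$. Pick one in the last run of each $I'_g$, and
let $b\in Y^+$ be the least. Put $X=\{y\in Y:a\prec y\prec b\}$. Then $X$
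contains a neighborhood of each $g\in O$, and every vertex of $X$ lies in some
$I_g'$. Let $\Delta_X$ record the arcs with both ends in $X$.

To prove \eqref{isolated}, consider rows $u\in X\cap V_i$ and columns
$v\in V_j$. If $i=j$ the entries are constant, so let $i\ne j$. The vertices $u$
lying in no $I_g$ on $\ell_{ij}$ have no arcs to $V_j$ and occupy finitely many
runs, so they give finitely many rows. The vertices $u$ in a given $I_g$ on
$\ell_{ij}$ all give the same row. Indeed, if $v$ is outside $I_g$, or is in
$I_g$ but outside $X$, then it lies on the same side of all these $u$, and
$\Delta_X(u,v)=0$. If $v$ is in both $I_g$ and $X$, then
$M(u,v)+\Delta_X(u,v)$ depends only on $i$, $j$ and the orientation of $I_g$.

\medskip\noindent\emph{Step 5: conclusion.}
By (a), finitely many of the sets found in Step~4, say $X_1,\dots,X_s$, cover
all but finitely many runs of every line. The vertices outside them therefore
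give finitely many different rows of $M$. Put
$X_a'=X_a\setminus\bigcup_{b<a}X_b$. For $b<a$ the block $M[X_b',X_a']$ has
finite rank by \eqref{isolated}. As $M$ is symmetric, it differs from the direct
sum of the acyclic matrices $\Delta_{X_a}[X_a']$, extended by zeros, by a matrix
of finite rank. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
By Propositions \ref{goodpeak} and~\ref{triangular}, some $S\in\PP_k$ has a
frame $(M,\tau)$ in which $M$ differs from an acyclic matrix $\Delta$ by a
matrix of rank at most $\rho=\rho(k,c)$. For $\xi\in\FF^V$ put $t=(A+I)\xi$ and
$y=\xi+D_St$. Then $t+\Delta y=(M+\Delta)y+\tau\zeta$ for some $\zeta$, and this
vector lies in a fixed space of dimension at most $\rho+k$. Hence
\[
(I+\Delta D_S)(A+I)=\Delta+R,\qquad\rk R\le\rho+k .
\]
Order $V$ so that $\Delta$ is strictly lower triangular. Then $I+\Delta D_S$ is
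invertible, and $(I+\Delta D_S)^{-1}\Delta$ is strictly lower triangular. So on
and above the diagonal, $A+I$ agrees with a matrix of rank at most $\rho+k$.
\end{proof}

\section{Products of reflections}\label{sec:reflections}

In Definition~\ref{dim} the vectors $w_v=(\alpha_v,\gamma_v)$ satisfy
$Q(w_v)=1$. Conversely, every nonempty sequence of such vectors in $W_m$ defines
a graph of dimension at most $m$. Take $V=\{1,\dots,n\}$, and let $g_S$ be the
product of the reflections $s_{w_v}$, $v\in S$, the least acting first. The next
lemma is a binary form of a classical calculation for Coxeter elements
\cite{Cox}.

\begin{lemma}\label{word}
We have $\nu(S)=\dim(g_SL_0\cap L_1)$. In particular $\deg q(G)\le m$.
\end{lemma}

\begin{proof}
Given $\xi\in\FF^V$, put $z_0=(0,\sum_u\xi_u\gamma_u)$ and
$z_v=z_{v-1}+\xi_vw_v$. This is a bijection from $\FF^V$ to the sequences with
$z_0\in L_0$, $z_n\in L_1$ and $z_v+z_{v-1}\in\{0,w_v\}$. Moreover
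\[
\langle z_{v-1},w_v\rangle
=\sum_{u\ge v}\xi_u\,\alpha_v\cdot\gamma_u+\sum_{u<v}\xi_u\,\alpha_u\cdot\gamma_v
=((A+I)\xi)_v .
\]
So $\xi=D_S(A+I)\xi$ if and only if $z_v=s_{w_v}z_{v-1}$ for $v\in S$ and
$z_v=z_{v-1}$ otherwise. There are $2^{\nu(S)}$ such $\xi$, and the sequences
correspond to their last terms $z_n\in g_SL_0\cap L_1$.
\end{proof}

Fix $m$. In the real group algebra of the orthogonal group of $W_m$, let $u_H$
be the average of the elements of a subgroup $H$. For a word
$\omega=s_1\cdots s_n$ in reflections, put
$u_\omega=\prod_i\frac12(1+s_i)$. This is the distribution of a random
subproduct, so by Lemma~\ref{word} the polynomial $p_G$ is a fixed linear
function of the corresponding $u_\omega$. The next argument is of a kind
familiar from products of projections~\cite{AA}.

\begin{lemma}\label{products}
The closure of the set of all $u_\omega$ is the set of finite products
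$u_{H_1}\cdots u_{H_j}$, where the $H_i$ are reflection groups. (Here words and
products may be empty.)
\end{lemma}

\begin{proof}
Let the algebra act on itself from the left, with the Euclidean norm. Then $u_H$
is the orthogonal projection onto the $H$-invariant vectors. We claim that there
are constants $C_H\ge1$ such that, whenever the letters of $\omega$ generate
$H$,
\[
\|f-u_Hf\|^2\le C_H\bigl(\|f\|^2-\|u_\omega f\|^2\bigr)\qquad\text{for all }f.
\]
Use induction on $|H|$, the trivial group being clear. We may replace $\omega$
by its shortest suffix generating $H$, so $\omega=s\omega'$, where $\omega'$
generates a proper subgroup $H'$. Put
\[
\eta^2=\|f\|^2-\|u_\omega f\|^2
=\bigl(\|f\|^2-\|u_{\omega'}f\|^2\bigr)+\|u_{\omega'}f-u_\omega f\|^2 .
\]
By induction $\|f-u_{H'}f\|=O(\eta)$. Since $u_{\omega'}$ is a contraction
fixing $u_{H'}f$, we get $\|f-u_{\omega'}f\|=O(\eta)$, and then
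$\|f-u_\omega f\|=O(\eta)$. So $f$ is within $O(\eta)$ of the $H'$-invariant
subspace and of the $s$-invariant subspace, and hence of their intersection.
There are finitely many pairs $(s,H')$, so the claim follows.

As $u_\omega u_H=u_Hu_\omega=u_H$, the operator norm of $u_\omega-u_H$ is at
most $\theta_H=(1-1/C_H)^{1/2}<1$. For a concatenation of $l$ words each
generating $H$ it is at most $\theta_H^l$. In particular all the stated products
lie in the closure.

Conversely, take a convergent sequence of elements $u_\omega$. We may assume
that all the words generate the same nontrivial group $H$, and we use induction
on $|H|$. Cut each word greedily into shortest pieces generating $H$, leaving a
remainder that does not. If the number of pieces is unbounded, the limit is
$u_H$. Otherwise each word is a concatenation of boundedly many single letters
and words generating proper subgroups. Pass to a subsequence along which every
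factor converges, and apply the inductive hypothesis.
\end{proof}

\begin{corollary}\label{bounded}
Every member of $\RR$ is a limit of polynomials $p_G$ of graphs of bounded
dimension. Every sequence of graphs of bounded dimension has a subsequence along
which $p_G$ converges to a member of $\RR$.
\end{corollary}

\begin{proof}
Combine Lemmas \ref{word} and~\ref{products}. The empty product does not arise
in the second assertion, since it gives the polynomial $1$, while $p_G(0)=0$.
\end{proof}

\begin{lemma}\label{poisson}
For all $a\ge1$ and $b\ge2$,
\[
\bigl(1+2^{-b}(x-2)\bigr)^a\,\Phi_{a(b-1)}(x)\in\RR .
\]
\end{lemma}

\begin{proof}
A \emph{Lagrangian} of $W_m$ is an $m$-dimensional subspace on which $Q$
vanishes. It is specified by its projection to the first factor and an
alternating form on that projection. So $\binom mi_22^{\binom i2}$ Lagrangians
meet $L_0$ in dimension $m-i$. By the Gaussian binomial theorem, a uniformly
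random Lagrangian $L$ has
\begin{equation}\label{uniform}
\mathbb E\,(x-1)^{\dim(L\cap L_0)}=\Phi_m(x).
\end{equation}
If $L\ne L'$ are Lagrangians, take $z\in L$ and $z'\in L'$ with
$\langle z,z'\rangle=1$. The reflection $s_{z+z'}$ fixes $L\cap L'$ pointwise
and sends $z$ to $z'$, so it enlarges the intersection with $L'$. Thus the
reflections fixing a subspace $C$ pointwise generate a group $H_C$ which is
transitive on the Lagrangians containing $C$. In particular, any Lagrangian may
replace $L_0$ in \eqref{uniform}.

Let $m=ab$, and let $C\subseteq L_1$ be spanned by $a$ vectors with disjoint
supports of size $b$. Let $g_1$ be uniform on the group generated by the
reflections $s_{(e_i,e_i)}$, which exchange $(e_i,0)$ and $(0,e_i)$, and let
$g_2$ be uniform on $H_C$. Put $L'=g_1L_0$ and $L=g_2^{-1}L_1$, so that
$\dim(g_2g_1L_0\cap L_1)=\dim(L'\cap L)$. The variable $\dim(L'\cap C)$ is
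binomial with parameters $a$ and $2^{-b}$. In $C^\perp/C\cong W_{m-a}$, the
image $\bar L'$ of $L'\cap C^\perp$ is a Lagrangian, and $L/C$ is a uniform
Lagrangian independent of $L'$. Since
\[
\dim(L'\cap L)=\dim(L'\cap C)+\dim\bigl(\bar L'\cap(L/C)\bigr),
\]
the result follows from \eqref{uniform}.
\end{proof}

\section{Values of the interlace polynomial}\label{sec:values}

\subsection{Arbitrary graphs}

\begin{proof}[Proof of Theorem~\ref{structure}]
Choose $K$ so that $|\Phi_k(x)-\Phi(x)|\le\varepsilon/2$ for $k>K$. By
\eqref{weights} and \eqref{distance}, some $k\le K$ has $|\PP_k|\ge c2^n$, where
$c>0$ depends only on $x$ and $\varepsilon$. Apply Theorem~\ref{low} and
Lemma~\ref{word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
By Corollary~\ref{bounded}, the closure contains $P(x)$ for every $P\in\RR$.
Take $\mu>0$, and let $b\to\infty$ with $a=\lceil\mu2^b\rceil$ in
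Lemma~\ref{poisson}. We find that the closure contains $e^{\mu(x-2)}\Phi(x)$,
and these numbers are dense in $J_x$. Conversely, suppose that $p_{G_i}(x)$
converges to a point outside $J_x$. The dimensions of the $G_i$ are bounded by
Theorem~\ref{structure}, so by Corollary~\ref{bounded} the limit is $P(x)$ for
some $P\in\RR$.
\end{proof}

If $\deg q(G)\le d$, then $\pi_1+\dots+\pi_d=1$, so by \eqref{weights} and
Theorem~\ref{low} the dimension of $G$ is bounded in terms of $d$. Hence all but
countably many points of $J_x$ can be approached only with $\deg q(G)\to\infty$.
This shows that the constants following Theorem~\ref{structure} are best
possible.

\begin{proof}[Proof of Theorem~\ref{limits}]
By Theorem~\ref{expansion} and Lemma~\ref{matroid}(i),
\[
p_G(x)=\sum_{j\ge0}(x-1)^j\sum_{s\ge0}c_{j,s}\Phi_s(x),\qquad
c_{j,s}\ge0,\qquad\sum_{j+s=k}c_{j,s}=\pi_k .
\]
Along the sequence $G_i$ each $\pi_k$ tends to $0$, by \eqref{weights},
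Theorem~\ref{low} and Lemma~\ref{word}. So each $c_{j,s}$ tends to $0$. Pass to
a subsequence on which $\sum_sc_{j,s}$ has a limit $\phi_j$ for every $j$; then
$\sum_j\phi_j\le1$. For $0<x<2$ the inner sum in the display lies in $[0,1]$ and
tends to $\phi_j\Phi(x)$. Since $|x-1|<1$, we may take the limit term by term.
\end{proof}

\subsection{Euler circuits}
For interlace graphs the interval disappears altogether.

\begin{corollary}
Consider the number of Euler circuits of a connected 2-in, 2-out digraph of
order $n$, divided by $2^n$. Every limit of such numbers is rational. In
particular they form a nowhere dense set.
\end{corollary}

\begin{proof}
Let $G$ be the interlace graph of an Euler circuit, so that the number in
question is $p_G(1)$. By the circuit-nullity formula \cite{Tra}, changing the
transitions at the vertices of $S$ gives a partition into $\nu(S)+1$ circuits.
For $S\in\PP_k$, form the connected multigraph on these $k+1$ circuits in which
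each $v\in V$ is an edge joining the circuits through $v$. By Lemma~\ref{one},
$U$ is independent in $\MM_S$ exactly when $\nu(S\sd U)=k-|U|$. This says that
each successive change merges two circuits, that is, $U$ is a forest. So $\MM_S$
is the cycle matroid of the multigraph.

Now $T(\MM_S;2,0)$ counts its acyclic orientations \cite{Sta}, and
$T(\MM_S;1,0)$ counts those with any prescribed vertex as the only sink
\cite{GZ}. Hence $(k+1)T(\MM_S;1,0)\le T(\MM_S;2,0)$, and
$p_G(1)\le\sum_k\pi_k/(k+1)$. By \eqref{weights} and Theorem~\ref{low}, a
sequence with positive limit has bounded dimension, and
Corollary~\ref{bounded} applies.
\end{proof}

\section{Open problems}\label{sec:open}

The proof of Theorem~\ref{structure} uses compactness and gives no explicit
bound on $m$. How quickly does the supremum of $p_G(1)$, over graphs with
$\deg q(G)\ge d$, decrease to $\beta$? The numbers
$\Phi_d(1)=\frac12,\frac13,\frac4{15},\frac{32}{135},\dots$ suggest an
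exponential rate.

Theorem~\ref{range} parametrizes the part of the closure above $\beta$, but does
not list it in order, as \cite{LY} does above $1/3$. What is its order type?

Finally, Lemma~\ref{matroid}(ii) gives no information at negative $x$. For which
negative $x$ does the closure of the values $p_G(x)$ contain an interval, and
what are its endpoints?

\end{document}
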